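\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Cohomogeneity one Einstein-Sasaki manifolds in all dimensions}
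\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact, simply connected Einstein-Sasaki manifolds, of any dimension, whose isometry group acts with cohomogeneity one. The actions that preserve the Sasakian structure form two series indexed by root data. In the first a metric always exists; in the second it exists exactly when a certain integral is positive. The remaining manifolds are $3$-Sasakian. We prove that they are the biquotients with weights $(1,\dots,1,q)$ and the universal covers of the Konishi bundles of Hitchin's orbifolds.
\end{abstract}
\maketitle

\section*{Introduction}
A Riemannian manifold is Einstein-Sasaki if its metric cone is K\"ahler and Ricci-flat, and $3$-Sasakian if the cone is hyperk\"ahler. The compact homogeneous examples are circle bundles over flag manifolds \cite{BG}. The next case is cohomogeneity one, where the generic orbit of the isometry group is a hypersurface. It includes the metrics $Y^{p,q}$ on $S^2\times S^3$ of \cite{GMSW1}.

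Conti \cite{Conti} stated that the $Y^{p,q}$ are the only simply connected examples in dimension five. Li and Sun \cite{LiSun} later found another on the link $L(2,2,2,3)$ of the singularity $z_1^2+z_2^2+z_3^2+z_4^3=0$, and Li \cite{Li} traced the discrepancy to cases omitted in \cite{Conti}. In higher dimensions there are many constructions \cite{GMSW2,CLPV,MN}. There is also a criterion for a given spherical cone to carry a Ricci-flat metric, due to Nghiem \cite{Nghiem1,Nghiem2} and extending Delcroix's criterion for Fano varieties \cite{Delcroix}. We know of no classification.

In dimensions $4n+3$ a new difficulty appears, because Killing fields of a $3$-Sasakian manifold can rotate its Sasakian structures. Dancer and Swann \cite{DS} settled the case where the group fixing all three structures has cohomogeneity one, and left open the case of the full isometry group. Two families are known there. The first consists of biquotients found by Boyer, Galicki and Mann \cite{BGM}. The second comes from Hitchin's self-dual Einstein orbifolds \cite{Hitchin}, whose Konishi bundles were shown to be smooth by Grove, Wilking and Ziller \cite{GWZ}.

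In this paper we classify compact, simply connected Einstein-Sasaki manifolds of cohomogeneity one, with no assumption on the dimension or on the group (Theorem~\ref{thm:Classification}). They belong to two series attached to flag manifolds, or to the two $3$-Sasakian families just mentioned. In particular, there are no other $3$-Sasakian examples. In dimension five $L(2,2,2,3)$ is the only manifold missing from \cite{Conti}, and in dimension seven the list is equally explicit (Theorem~\ref{thm:Low}). In general, membership in the second series is decided by the sign of the integral of an explicit polynomial, and that series is finite in each dimension.

Our method is to determine the cone as an algebraic variety, instead of solving the Einstein equation. When the action preserves the Sasakian structure the cone is spherical of rank two. We list the cones that have a smooth, simply connected link and then apply Nghiem's criterion; the K\"ahler and symplectic counterparts of this step are in \cite{Akhiezer,PS,KP}. The $3$-Sasakian case needs different arguments. We use the hyperk\"ahler moment map to show that the manifold is either toric, or seven-dimensional with automorphism algebra $\su(2)$. In the latter case we recover the cone from the preimage of a Kostant slice, and find that it depends on a single integer.

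\section{Einstein-Sasaki cones}\label{sec:Cones}
Throughout, $M$ is a compact, simply connected Einstein-Sasaki manifold of dimension at least five. We write $\xi$ for its characteristic vector field and $Y$ for its cone, including the vertex $o$. We use the following standard facts.
\begin{enumerate}
\item[(a)] $Y$ is a normal affine variety, smooth away from $o$. The field $\xi$ defines a grading $\C[Y]=\bigoplus_{w\geq0}\C[Y]_w$ with $\C[Y]_0=\C$. The canonical class $K_Y$ is zero. The class group $\Cl(Y)$ is torsion-free, since a torsion class would define a connected cyclic cover of $Y\setminus o$.
\item[(b)] The identity component of the automorphism group of $(Y,\xi)$ is the complexification of the identity component of the group of Sasakian automorphisms. The pair $(Y,\xi)$ determines the metric up to this group \cite{DonaldsonSun}.
\item[(c)] $\C[Y]_1=0$ unless $M$ is a round sphere \cite{GMSY}.
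\item[(d)] If the holonomy of the cone is reducible, then $M$ is round \cite{Gallot}. Otherwise the holonomy is special unitary or symplectic \cite{Bar}.
\end{enumerate}
With special unitary holonomy the K\"ahler form spans the parallel $2$-forms, so all Killing fields of $M$ preserve the Sasakian structure. With symplectic holonomy $M$ is $3$-Sasakian. Its Killing fields then form a Lie algebra $\lie k\oplus\lie{sp}(1)$, where $\lie k$ preserves all three structures and $\lie{sp}(1)$ is spanned by the characteristic fields \cite{BG}.

If a compact connected group of Sasakian automorphisms acts with cohomogeneity one, then $\xi$ is tangent to its orbits \cite[Lemma~1]{Conti}. We may therefore enlarge the group so that it contains the flow of $\xi$.

\begin{lemma}\label{lemma:Spherical}
Let $K$ be a compact connected group of Sasakian automorphisms containing the flow of $\xi$, with complexification $G$. Then $K$ acts on $M$ with cohomogeneity one if and only if $Y$ is a spherical $G$-variety of rank two.
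\end{lemma}
\begin{proof}
Let $E_\chi\subset\C[Y]$ be the space of highest weight vectors of weight $\chi$. The $K$-invariant polynomials on the real variety $Y$ form the graded algebra $\bigoplus_\chi E_\chi\otimes\overline{E}_\chi$, whose Krull dimension is $\dim Y/K$. If some $E_\chi$ has dimension at least two, then $\dim E_{j\chi}\geq j+1$, and the Krull dimension is at least three. Otherwise $Y$ is spherical, and the Krull dimension is the rank of the monoid of highest weights.
\end{proof}

\section{Spherical cones}\label{sec:Spherical}
In this section we recall what we need about spherical varieties; a general reference is \cite{Timashev}. Write $G=G'\times C$ up to a finite cover, with $G'$ simply connected and semisimple and $C$ a torus. Fix a Borel subgroup $B$, with set of simple roots $S$. A \emph{spherical cone} is an affine spherical $G$-variety $Y$ that is positively graded by some $\xi$ in the Lie algebra of $C$.

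Let $\Lambda$ be the lattice of weights of rational $B$-eigenfunctions, and $N$ its dual. Each $B$-stable prime divisor $D$ defines a vector $\rho(D)\in N$; it is a \emph{colour} if it is not $G$-stable. Let $P_I$, with $I\subset S$, be the stabilizer in $G'$ of the open $B$-orbit, and set $F=G'/P_I$. Let $R$ be the set of positive roots not spanned by $I$, and let $\kappa$ be their sum. Then $\dim Y=\dim F+\rk\Lambda$.

The invariant valuations form a cone $\cV=\{\nu\mid\nu(\Sigma)\leq0\}$, where the set $\Sigma$ of \emph{spherical roots} consists of linearly independent primitive elements of $\Lambda$. The product of the simple submodules $V_\chi,V_{\chi'}\subset\C[Y]$ involves only highest weights in $\chi+\chi'-\Q_{\geq0}\Sigma$. Hence the torus with character group $\Lambda/\Z\Sigma$ acts on $Y$, by scalars on each $V_\chi$. We take $C$ to be this torus; this changes neither the orbits nor the data above. The grading $\xi$ is a linear form on $\Lambda$ that vanishes on $\Sigma$. So in rank two there is at most one spherical root $\sigma$, as we assume from now on.

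\smallskip
(S1) In Bourbaki's numbering of its support, $\sigma$ is one of the following \cite{Akhiezer,Luna}:
\[
\begin{array}{ll}
\mathsf A_r:& \alpha_1+\dots+\alpha_r\ (r\geq1),\qquad 2\alpha_1\ (r=1);\\
\mathsf B_r,\ r\geq2:& \alpha_1+\dots+\alpha_r,\text{ or its double};\\
\mathsf B_3:& \alpha_1+2\alpha_2+3\alpha_3,\text{ or its half};\\
\mathsf C_r,\ r\geq3:& \alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r;\\
\mathsf D_r,\ r\geq2:& 2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r,\text{ or its half};\\
\mathsf F_4:& \alpha_1+2\alpha_2+3\alpha_3+2\alpha_4;\\
\mathsf G_2:& \alpha_1+\alpha_2,\quad 2\alpha_1+\alpha_2,\quad 4\alpha_1+2\alpha_2.
\end{array}
\]
Here $\mathsf D_2=\mathsf A_1\times \mathsf A_1$ and $\mathsf D_3=\mathsf A_3$. Moreover $\sigma$ is \emph{compatible} with $I$. This means that $I$ is orthogonal to $\sigma$ and contains every simple root of the support that is orthogonal to $\sigma$, with two exceptions: $I$ may omit $\alpha_r$ for $\sigma=\alpha_1+\dots+\alpha_r$ in type $\mathsf B_r$, and it may omit $\alpha_1$ in type $\mathsf C_r$.

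\smallskip
(S2) The colours are attached to the roots $\alpha\in S\setminus I$.
\begin{itemize}
\item If $\sigma=\alpha$ there are two colours $D^\pm$, with $\rho(D^\pm)(\sigma)=1$ and $\rho(D^+)+\rho(D^-)=\alpha^\vee|_\Lambda$.
\item If $\sigma=2\alpha$ there is one, with $\rho(D)=\frac12\alpha^\vee|_\Lambda$.
\item Otherwise there is one, with $\rho(D)=\alpha^\vee|_\Lambda$.
\end{itemize}
Distinct roots give distinct colours, except that in type $\mathsf D_2$ the two roots of the support give the same colour.

The open $G$-orbit is determined by $I,\Lambda,\Sigma$ and these vectors. All such data occur, provided that the coroots of $I$ vanish on $\Lambda$, the root $\sigma$ is primitive and as in (S1), and the vectors $\rho(D)$ lie in $N$ and satisfy the relations just listed \cite{Luna,Losev,BP}.

\smallskip
(S3) The vectors $\rho(D)$ span a strictly convex cone $\cC$ with $\xi$ in its interior. The highest weights of $\C[Y]$ are the points of $\Lambda\cap\cC^\vee$. The open orbit and $\cC$ determine $Y$. Its orbits correspond to the faces of $\cC$ whose relative interior meets $\cV$. Its $G$-stable divisors correspond to the primitive generators of the edges containing no colour.

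Conversely, consider a strictly convex cone of full dimension, spanned by the (non-zero) vectors of all the colours and finitely many elements of $\cV$. If its interior meets $\cV$, it defines an affine embedding with a fixed point \cite{Knop}.

\smallskip
(S4) $\Cl(Y)$ is the quotient by $\Lambda$ of the free abelian group on the $B$-stable prime divisors, and $-K_Y=\sum a_DD$. Here $a_D=\langle\kappa,\alpha^\vee\rangle$ for a colour of the last type in (S2), and $a_D=1$ for all other divisors \cite{Brion}. Thus $\Cl(Y)$ is torsion-free if and only if the $\rho(D)$ generate $N$. Also, $K_Y=0$ if and only if some $\varpi\in\Lambda$ satisfies $\rho(D)(\varpi)=a_D$ for all $D$.

\smallskip
(S5) Suppose that $K_Y=0$ and $Y\setminus o$ is smooth, and let $\xi$ be an interior point of $\cC$ vanishing on $\Sigma$. Equip $\{\chi\in\cC^\vee\mid\xi(\chi)=\xi(\varpi)\}$ with the density $\prod_{\beta\in R}\langle\chi,\beta^\vee\rangle$. A positive multiple of $\xi$ is the characteristic field of an Einstein-Sasaki metric if and only if the barycentre lies in $\varpi+\sum_{\sigma\in\Sigma}\R_{>0}\sigma$ \cite{Nghiem1,Nghiem2}. The positivity is strict: in the borderline case the horospherical degeneration has zero Futaki invariant without being a product, which excludes a metric \cite{CS}.

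\section{Extending to special orbits}\label{sec:Extending}
We now list the rank two cones that satisfy (a). The local condition is a form of Pasquier's smoothness criterion \cite{Pasquier}.

\begin{lemma}\label{lemma:Smooth}
Let $Y$ be a spherical cone of rank two, and let $\nu\in\cV$ be the primitive generator of an edge of $\cC$. Let $A$ be the set of $\alpha\in S\setminus I$ such that $\alpha^\vee|_\Lambda$ lies on this edge. Then $Y$ is smooth along the corresponding orbit if and only if either $A$ is empty, or $A=\{\alpha\}$, $\alpha^\vee|_\Lambda=\nu$ and $P_{I\cup A}/P_I$ is a projective space.
\end{lemma}
\begin{proof}
Choose a basis $\chi_0,\chi_1$ of $\Lambda$ with $\chi_0\in\cC^\vee$, $\nu(\chi_0)=0$ and $\nu(\chi_1)=1$. The $B$-eigenfunction $f$ of weight $\chi_0$ does not vanish identically on the orbit. The line it spans has stabilizer $P=P_{I\cup A}\times C$. Let $L$ and $P_u$ be the Levi factor and the unipotent radical of $P$. By the local structure theorem $\{f\neq0\}\cong P_u\times Z$, where $\C[Z]=\C[Y]^{P_u}[f^{-1}]$. This ring is the sum of the simple $L$-modules with highest weights $i\chi_0+j\chi_1$, for $i\in\Z$ and $j\geq0$.

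The product of two of these modules is their Cartan product. Otherwise $\sigma$ would be a combination of roots of $L$. But the support of $\sigma$ contains a root $\alpha$ with $\langle\sigma,\alpha^\vee\rangle>0$, and such a root lies neither in $I$ nor in $A$.

Hence $Z$ is the product of $\C^*$ with the affine cone over $P_{I\cup A}/P_I$ polarized by $\chi_1$. This cone is smooth only when it is a vector space. That happens exactly when the flag manifold is a point, or a projective space polarized by $\mathcal O(1)$.
\end{proof}

Let $F=G'/P_I$ be a flag manifold of positive dimension on which $G'$ acts almost effectively. Let $\lambda$ be a rational weight of $G'$ orthogonal to $I$. For $\alpha\in S\setminus I$, and for non-zero $t\in\Q$ such that $\kappa+t\lambda$ is dominant, set
\begin{gather*}
v_\alpha=\bigl(\langle\kappa,\alpha^\vee\rangle,\langle\lambda,\alpha^\vee\rangle\bigr),\qquad u_t=(1,-1/t),\\
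S_t=\{\alpha\in S\setminus I\mid\langle\kappa+t\lambda,\alpha^\vee\rangle=0\}.
\end{gather*}
Given a set of such numbers $t$, called \emph{endpoints}, the \emph{generators} are the $v_\alpha$ together with the $u_t$ for the endpoints with $S_t=\emptyset$. An endpoint $t$ is \emph{smooth} if $S_t=\emptyset$, or if $S_t=\{\alpha\}$, the flag manifold $P_{I\cup\{\alpha\}}/P_I$ is a projective space, and $v_\alpha$ is primitive in the lattice spanned by the generators.
\begin{itemize}
\item A \emph{datum of the first kind} is a pair $(F,\lambda)$ such that $\kappa\pm\lambda$ are dominant and both endpoints $t=\pm1$ are smooth. We identify $\lambda$ with $-\lambda$.
\item A \emph{datum of the second kind} is a triple $(F,\sigma,b)$, where $\lambda=\sigma$ is a root from (S1) compatible with $I$, and $b>0$ is a rational number with $\kappa+b\sigma$ dominant. The only endpoint is $t=b$, and $v_\alpha$ is replaced by $\frac12v_\alpha$ if $\sigma\in\{\alpha,2\alpha\}$. We require that $b$ be smooth and that the second coordinates of the generators be integers with greatest common divisor one.
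\end{itemize}
Thus every $\lambda$ with $S_{1}=S_{-1}=\emptyset$ gives a datum of the first kind. In a datum of the second kind, either $1/b$ is an integer or $b$ is the largest number for which $\kappa+b\sigma$ is dominant.

\begin{proposition}\label{prop:Data}
These data correspond bijectively to the spherical cones of rank two for $G'\times C$, with $G'$ acting almost effectively, such that $Y\setminus o$ is smooth, $K_Y=0$ and $\Cl(Y)$ is torsion-free.
\end{proposition}
\begin{proof}
Let $Y$ be such a cone, with $\varpi$ as in (S4). If $\sigma\in\{\alpha,2\alpha\}$, then $\alpha$ is orthogonal to $I$, so $\langle\kappa,\alpha^\vee\rangle=2$. By (S2) it follows that $\varpi$ restricts to $\kappa$ on $G'$. We take $\varpi$ as the first coordinate on $N_\Q$.

If $\Sigma=\emptyset$, choose the second coordinate so that the edges of $\cC$ pass through $(1,\pm1)$. It is unique up to sign, and we let $\lambda$ be its restriction to $G'$. If $\Sigma=\{\sigma\}$, take $\sigma$ as the second coordinate, which is possible because $\xi(\varpi)>0=\xi(\sigma)$. Since $\xi$ is interior to $\cC$, exactly one edge then lies in $\cV$, and it passes through $u_b$ for some $b>0$.

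In both cases each colour attached to $\alpha$ has $\rho(D)=v_\alpha$. For $\sigma=\alpha$ this holds because both colours take the value $1$ on $\varpi$ and on $\sigma$. The edge through $u_t$ contains $v_\alpha$ exactly when $\alpha\in S_t$. If it contains no colour, it carries a $G$-stable divisor with $\rho(D)=u_t$. So the generators are the vectors $\rho(D)$, and by (S4) they span $N$. The endpoints are smooth by Lemma~\ref{lemma:Smooth}, and the condition on second coordinates says that $\sigma$ is primitive in $\Lambda$. We have obtained a datum, and it determines $Y$ by (S2) and (S3).

Conversely, given a datum, let $N$ and $\cC$ be the lattice and the cone spanned by the generators, and let $\Lambda=N^*$. The map $(x,y)\mapsto x\kappa+y\lambda$ sends $\Lambda$ to integral weights, because $v_\alpha\in N$. Together with the projection to $\Lambda/\Z\Sigma$, it embeds $\Lambda$ in the weight lattice of $G'\times C$. The conditions of (S2) hold; in type $\mathsf D_2$ both roots of the support are orthogonal to $I$, and so have the same $v_\alpha$.

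All generators have a positive integer as first coordinate. So $\cC$ is strictly convex, each generator $u_t$ is primitive, and $\varpi=(1,0)$ lies in $\Lambda$. The second coordinates take both signs, so the vector $\xi=(1,0)$ is interior to $\cC$, and it vanishes on $\Sigma$. Now (S3) gives a spherical cone, which has the required properties by (S4) and Lemma~\ref{lemma:Smooth}.
\end{proof}

\section{From cones to metrics}\label{sec:Metrics}
To each datum we associate the polynomial
\[\Pi(t)=\prod_{\beta\in R}\langle\kappa+t\lambda,\beta^\vee\rangle .\]
For a datum of the second kind, let $a$ be the largest number such that $\kappa-a\sigma$ is dominant. We call the datum \emph{stable} if
\begin{equation}\label{eqn:Stable}
\int_{-a}^b t\,\Pi(t)\,dt>0 .
\end{equation}

\begin{theorem}\label{thm:Sasakian}
Each datum of the first kind, and each stable datum of the second kind, determines a compact, simply connected Einstein-Sasaki manifold of dimension $2\dim_\C F+3$, denoted by $M(F,\lambda)$ or $M(F,\sigma,b)$. A maximal compact subgroup of $G'\times C$ acts on it by Sasakian automorphisms with cohomogeneity one.

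Conversely, let a compact connected group act on $M$ by Sasakian automorphisms with cohomogeneity one. Then $M$ is one of these manifolds, and the action determines the datum up to isomorphism. In each dimension there are only finitely many stable data of the second kind.
\end{theorem}
\begin{proof}
Consider a datum of the first kind, and put $f=\dim_\C F$. Up to scale $\xi=(1,s)$ with $|s|<1$. The segment in (S5) is parametrized by $(1,t)/(1+st)$, for $|t|\leq1$. Its barycentre is $\varpi$ if and only if
\[\int_{-1}^1\frac{t\,\Pi(t)}{(1+st)^{f+3}}\,dt=0 .\]
This says that $s$ is a critical point of $\int_{-1}^1\Pi(t)(1+st)^{-f-2}dt$. That function is strictly convex, and it tends to infinity as $s\to\pm1$ because $\deg\Pi\leq f$. So exactly one value of $s$ gives a metric; this is the volume minimization of \cite{Nghiem1}.

For a datum of the second kind, $\xi$ is determined up to scale by $\xi(\sigma)=0$. The edge of $\cC$ not in $\cV$ is spanned by a colour, so the segment is $\{\varpi+t\sigma\mid-a\leq t\leq b\}$. Thus (S5) is precisely \eqref{eqn:Stable}.

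By (b) the metric is unique and can be taken invariant under a maximal compact subgroup. This subgroup has cohomogeneity one by Lemma~\ref{lemma:Spherical}.

We check that the link is simply connected. Its fundamental group is finite by Myers' theorem. The cone $\tilde Y$ over the universal cover is again spherical, so the deck group acts by scalars on each simple submodule of $\C[\tilde Y]$. The divisor of an eigenfunction with non-trivial character would descend to a non-zero torsion class in $\Cl(Y)$. Hence the deck group is trivial.

The converse follows from (a), Lemma~\ref{lemma:Spherical}, Proposition~\ref{prop:Data} and the computations above. Finally, there are finitely many pairs $(F,\sigma)$ in each dimension, and for each of them \eqref{eqn:Stable} fails when $b$ is small.
\end{proof}

\section{Invariant $3$-Sasakian structures}\label{sec:ThreeSasakian}
In this section and the next, $M$ is $3$-Sasakian of dimension $4n+3$ and its full isometry group has cohomogeneity one. In particular $M$ is not round. Let $K$ be the identity component of the group of $3$-Sasakian automorphisms, and $G$ its complexification. Identify $\lie k$ with its dual by an invariant inner product.

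Let $J_j$, $\omega_j$ and $\mu_j\colon Y\to\lie k$, for $j=1,2,3$, be the complex structures, K\"ahler forms and moment maps of the cone. We view $Y$ as a variety using $J_1$. Then $\omega=\omega_2+i\omega_3$ and $\mu=\mu_2+i\mu_3$ are holomorphic of degree two. The Hamiltonian field of a function of degree two commutes with $\xi=\xi_1$ and preserves $\omega$, so it lies in $\lie g$ by (b). Together with (c), this gives
\begin{equation}\label{eqn:LowDegree}
\C[Y]_1=0,\qquad \C[Y]_2\cong\lie g .
\end{equation}

Call $y\in Y$ \emph{generic} if it lies over a principal orbit of $K\times\Sp(1)$. Let $\hat{\lie h}\subset\lie k\oplus\lie{sp}(1)$ be the isotropy algebra of such a point, and set
\[\lie h=\hat{\lie h}\cap\lie k,\qquad \delta=\dim\hat{\lie h}-\dim\lie h\in\{0,1,3\}.\]
No non-zero ideal of $\lie k$ lies in $\lie h$, because it would vanish on a hypersurface.

If $\delta=3$, then $K$ itself has cohomogeneity one. Dancer and Swann \cite{DS} proved that a compact, simply connected $3$-Sasakian manifold with such an action is homogeneous. So we assume $\delta\leq1$. Decompose
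\[\lie k=\lie h\oplus\lie a\oplus\lie p\]
orthogonally, where $\lie h$ acts trivially on $\lie a$ and has no fixed vector in $\lie p$. Then $\lie a$ is a subalgebra and $[\lie a,\lie p]\subset\lie p$.

\begin{lemma}\label{lemma:Core}
If $\delta=0$ then $\lie a=\su(2)$. If $\delta=1$ then $\lie a$ is $\lie u(2)$ or $\su(3)$. In both cases
\begin{equation}\label{eqn:Dimension}
4n+4=\dim\lie p+\dim\lie a+5-\delta .
\end{equation}
Moreover $\mu_j(y)\in\lie a$, the operator $\ad\mu_1(y)$ is invertible on $\lie p$, and
\begin{equation}\label{eqn:Kernels}
\lie p_\C=\ker\ad\mu(y)\oplus\ker\ad\overline{\mu(y)} .
\end{equation}
\end{lemma}
\begin{proof}
A maximal torus of $K$ has a fixed point on the projective variety $(Y\setminus o)/\C^*$. So some isotropy group of $K\times\Sp(1)$ on $M$ has rank at least $\rk\lie k$. Its quotient by a principal isotropy group is a sphere or a point, whence $\rk\hat{\lie h}\geq\rk\lie k-1$. On the other hand, $\hat{\lie h}$ projects injectively to $\lie k$, and it has even corank in $\lie k\oplus\lie{sp}(1)$ because principal orbits have even dimension. Hence $\rk\hat{\lie h}=\rk\lie k-1$, and
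\[\rk\lie a\leq\rk\lie k-\rk\lie h=1+\delta .\]

The subspace $\lie k\cdot y$ has codimension $5-\delta$ in $T_yY$, which gives \eqref{eqn:Dimension}. Together with the radial field, the fields $\xi_j$ and the normal $\nu$ to the principal orbit, it spans $T_yY$. These five vectors are fixed by $\lie h$, which acts $\HH$-linearly. Therefore both $\lie p\cdot y$ and the fixed space of $\lie h$ are quaternionic. The fixed space has dimension $\dim\lie a+5-\delta$, and this is at least eight since it contains $\HH\partial_r\oplus\HH\nu$. The compact Lie algebras of rank at most two have dimensions $1,2,3,4,6,8,10,14$, and the assertion on $\lie a$ follows.

The element $\mu_j(y)$ is orthogonal to $\lie h$ and commutes with it, so it lies in $\lie a$. We have $\omega_j(X,X')=\pm\langle\mu_j,[X,X']\rangle$ for $X,X'\in\lie k$. Hence on $\lie p\cong\lie p\cdot y$ we have $\ad\mu_j=AJ_j$, with $A$ invertible and independent of $j$. The kernels of $J_2\pm iJ_3$ are the two eigenspaces of $J_1$, which proves \eqref{eqn:Kernels}.
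\end{proof}

Suppose that $\lie k'=(\lie k'\cap\lie h)\oplus\lie a'\oplus\lie p$ is an ideal of $\lie k$, with $\lie a'\subset\lie a$. Let $\mu'$ be the corresponding component of $\mu$, so that $\mu'(y)\in\lie a'_\C$, and set $U=\lie a'\cdot y$. The rank of $d\mu'$ at $y$ is the complex dimension of $\lie k'y+J_1\lie k'y$, namely $\frac12\dim\lie p+\frac12\dim(U+J_1U)$. By \eqref{eqn:Kernels}, the adjoint orbit of $\mu'(y)$ has dimension $\frac12\dim\lie p+\rk(\ad\mu'(y)|_{\lie a'_\C})$. If $\mu'$ takes only nilpotent values, its image consists of finitely many orbits. In that case, taking maxima over generic points,
\begin{equation}\label{eqn:Ranks}
\max\dim_\R(U+J_1U)=2\max\rk\bigl(\ad\mu'(y)|_{\lie a'_\C}\bigr).
\end{equation}

The next lemma is close in spirit to \cite[\S4]{DS}.

\begin{lemma}\label{lemma:Splitting}
If $\lie a'\cong\su(2)$, then $\lie p=0$ and $\mu'$ takes some non-nilpotent value.
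\end{lemma}
\begin{proof}
Suppose that $\lie p\neq0$. Since $\ad\mu_1$ is invertible on $\lie p$, the simple $\lie a'$-submodules of $\lie p_\C$ have even dimension. So every non-nilpotent element of $\lie a'_\C$ acts invertibly, and $\mu'$ is nilpotent by \eqref{eqn:Kernels}. It therefore suffices to show that $\mu'$ cannot be nilpotent everywhere.

If it is, \eqref{eqn:Ranks} gives $\dim(U+J_1U)\leq4$ at all generic points. By the $\Sp(1)$ symmetry the same holds for $J_2$. The planes $U\cap J_1U$ and $U\cap J_2U$ in the three-dimensional space $U$ then share a non-zero vector $v$. So $U$ is spanned by $v,J_1v,J_2v$, and $U+J_1U=\HH v$.

Thus $\mathcal D=\lie k'y+J_1\lie k'y$ is a quaternionic distribution of rank $\dim\lie p+4$ on the generic set. It is proper by \eqref{eqn:Dimension}. It is integrable, being tangent to the orbits of the complexified group. Its orthogonal complement is $\ker d\mu'$, which is also quaternionic and integrable. Quaternionic submanifolds of a hyperk\"ahler manifold are totally geodesic, so the metric is locally a product. Since it is analytic, its holonomy is reducible, which contradicts (d).
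\end{proof}

\begin{lemma}\label{lemma:Centre}
If $\delta=1$, then $\lie k$ has non-trivial centre.
\end{lemma}
\begin{proof}
Suppose that $\lie k$ is semisimple. We first show that $\mu$ is nilpotent everywhere. Otherwise there is an invariant polynomial $\phi$ on $\lie g$, homogeneous of degree $j>0$, with $f=\phi\circ\mu\neq0$.

For generic $y$, the function $q\mapsto f(q\cdot y)$ on $\HH=\C^2$ is a binary form of degree $2j$. It is non-zero, since $f$ cannot vanish on a real hypersurface. Because $\delta=1$ and $f$ is $K$-invariant, this form is invariant under a circle in $\SU(2)$. So it is the $j$-th power of a product of two independent linear forms. On the generic set the zero locus of $f$ is therefore a submanifold transverse to the surfaces $\HH^*y$, and $f$ vanishes along it to order $j$.

No divisor lies outside the generic set. Indeed, there are no exceptional orbits as $M$ is simply connected, so such a divisor would be the cone over a singular orbit. Being $\Sp(1)$-invariant, it would have quaternionic tangent spaces, which is impossible in real codimension two.

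Hence $\operatorname{div}f$ is divisible by $j$. As $\Cl(Y)$ is torsion-free, $f=f_0^j$ for a $G$-invariant function $f_0$ of degree two. This contradicts \eqref{eqn:LowDegree}, and so $\mu$ is nilpotent.

Now apply \eqref{eqn:Ranks} to $\lie k'=\lie k$. We have $U+J_1U\neq U$, since otherwise $K\cdot y$ would be a compact complex submanifold of $Y$ of positive dimension. So the maximal rank of $\ad\mu(y)$ on $\lie a_\C$ exceeds $\frac12\dim\lie a$. This excludes $\lie a=\lie u(2)$. It follows that $\lie a=\su(3)$, and that $e=\mu(y)$ is a regular nilpotent element of $\lie{sl}_3$ for some generic $y$.

Let $V$ be a non-trivial simple $\lie{sl}_3$-module, on which $e$ has $l$ Jordan blocks. They have odd size, and at most one has size one, because $\SO_3\subset\SL_3$ is spherical. So $\dim V\geq3l-2$. If $\dim V\leq2l$, then $\dim V\leq4$, so $\dim V=3$ and $l=1$, which is absurd. Thus $\dim\ker e<\frac12\dim V$. By Lemma~\ref{lemma:Core}, $\lie p$ has no trivial $\lie a$-summand, and \eqref{eqn:Kernels} forces $\lie p=0$. Then $\lie h$ is an ideal, so $\lie k=\su(3)$ and $\dim_\C Y=6$.

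The orbit $\tilde O=G\cdot y$ is now open, and it covers the regular nilpotent orbit with degree one or three. The ring $\C[\tilde O]$ contains $\C[Y]$ and is integral over the ring of the nilpotent cone. So it equals $\C[Y]$, by normality. In degree one $Y$ is the nilpotent cone, whose singularities are not isolated. In degree three $Y$ is the closure of the minimal nilpotent orbit of $\lie g_2$ \cite{BK}, so that $\C[Y]_2\cong\lie g_2$, contradicting \eqref{eqn:LowDegree}.
\end{proof}

For $n,q\geq1$, let $\cS_q^{4n+3}$ be the $3$-Sasakian quotient of the unit sphere in $\HH^{n+2}$ by the circle with weights $(1,\dots,1,q)$. It is simply connected, and $\mathrm U(n+1)\times\Sp(1)$ acts on it with cohomogeneity one \cite{BGM}. The orbits are the level sets of the norm of the last coordinate.

\begin{proposition}\label{prop:Reduction}
Either $M=\cS_q^{4n+3}$ with $q\geq2$, or $n=1$, $\lie k=\su(2)$ and $\mu$ is dominant.
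\end{proposition}
\begin{proof}
If $\delta=0$, apply Lemma~\ref{lemma:Splitting} to $\lie k'=\lie k$. We get $\lie p=0$, hence $\lie h=0$, $\lie k=\su(2)$ and $n=1$. The image of $\mu$ is an invariant cone containing a non-nilpotent element, so it is dense.

Let $\delta=1$. The centre of $\lie k$ lies in $\lie h\oplus\lie a$ and projects injectively to the centre of $\lie a$. By Lemma~\ref{lemma:Centre}, $\lie a=\lie s\oplus\R$ with $\lie s\cong\su(2)$. We claim that $\lie k\supset\lie u(n+1)$. This is clear if $\lie p=0$, so assume $\lie p\neq0$.

Move $y$ by $\Sp(1)$ so that $\hat{\lie h}$ contains $h+\xi_1$, with $h\in\lie k$ orthogonal to $\lie h$. Then $h\in\lie a$ and $[h,\mu(y)]=\pm2i\mu(y)$. Also $\mu(y)\neq0$, by \eqref{eqn:Kernels}. So $\mu(y)$ and its conjugate are opposite root vectors of $\lie s_\C$. By \eqref{eqn:Kernels}, all simple $\lie s$-submodules of $\lie p_\C$ have dimension two.

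It follows that $\lie s\oplus\lie p$ lies in a simple ideal $\lie k'$, in which $\lie s$ is the subalgebra of a highest root. The centralizer of $\lie s$ in $\lie k'$ is semisimple unless $\lie k'=\su(l+1)$ \cite{Wolf}. It is contained in $\lie h\oplus\R$. If it were semisimple it would lie in $\lie h$, contradicting Lemma~\ref{lemma:Splitting}. So $\lie k'=\su(l+1)$ and $\dim\lie p=4l-4$. Then \eqref{eqn:Dimension} gives $l=n$, which proves the claim.

In particular $K$ contains a torus of dimension $n+1$. By Bielawski's theorem \cite{Bielawski}, a simply connected compact $3$-Sasakian $(4n+3)$-manifold with this property is a $3$-Sasakian quotient of a sphere by a torus $T^k$. Here $k\geq1$, and all $k\times k$ minors of the weight matrix are non-zero, since the action on the zero level is free \cite{BGMR}.

By \eqref{eqn:LowDegree}, the root vectors of $\lie g$ are $T^k$-invariant quadratic monomials involving two different quaternionic coordinates. So two columns of the weight matrix agree up to sign, which forces $k=1$. The $n+2$ weights can then be taken positive, and they are pairwise coprime by freeness. Equal weights must be $1$, so the semisimple part of $\lie k$ is $\su(l)$, where $l$ is the number of weights equal to $1$. Thus $l\geq n+1$. The case $l=n+2$ is homogeneous, so $M=\cS_q^{4n+3}$ with $q\geq2$.
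\end{proof}

The last argument also shows that $\cS^{4n+3}_q$ has $\lie k=\lie u(n+1)$ for $q\geq2$. So its full isometry group does have cohomogeneity one.

\section{Solutions with symmetry $\SU(2)\times\Sp(1)$}\label{sec:SU2}
We now treat the second case of Proposition~\ref{prop:Reduction}. The group $\Gamma=\SL_2\times\C^*$ acts on the fourfold $Y$, and $\mu\colon Y\to\lie{sl}_2$ is dominant. Put
\[c=-\det\mu,\qquad Y^\circ=\{c\neq0\},\qquad
W=\left\{y\in Y\;\middle|\;\mu(y)=\begin{pmatrix}0&c(y)\\1&0\end{pmatrix}\right\}.\]
The variety $W$ is cut out by $\mu_{11}=0$ and $\mu_{21}=1$, and the Poisson bracket of these two functions is a non-zero multiple of $\mu_{21}$. So $W$ is a smooth affine symplectic surface. The map $\SL_2\times W\to Y$ is smooth with image $\{\mu\neq0\}$, being a base change of the corresponding map for the Kostant slice. The action
\[\zeta*y=(\diag(\zeta,\zeta^{-1}),\zeta)\cdot y\]
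of $\C^*$ preserves $W$. It has weight four on $c$ and weight two on $\omega$.

The set $\mu^{-1}(0)$ contains no divisor. Along such a divisor $d\mu$ would have rank at most one, so the $\SL_2$-orbits would have dimension at most one, and would be points. But the fixed locus is symplectic, so it has even dimension. It follows that a function on $Y^\circ$ is regular on $Y$ if and only if its pull-back is regular on $\SL_2\times W$.

Let $T\subset\SL_2$ be the centralizer of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $\gamma=(\diag(i,-i),i)\in\Gamma$. Write $\Gamma_d$ for the group of order $4d$ generated by $\gamma$ and $\Z_d\subset T$.

\begin{lemma}\label{lemma:Open}
There is an integer $d\geq1$ such that $Y^\circ=\Gamma/\Gamma_d$. Moreover $W^\circ=W\cap Y^\circ$ is the quotient of $(\C^*)^2$ by the involution
\[\iota(\tau,z)=(-\tau,1/z).\]
In these coordinates $c=\tau^2$ and $\zeta*(\tau,z)=(\zeta^2\tau,z)$, and $\omega|_W$ is a constant multiple of $d\tau\wedge dz/z$.
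\end{lemma}
\begin{proof}
The ring $\C[Y]^{\SL_2}$ is normal, positively graded and one-dimensional, so it has a single generator. The degree of this generator divides four, and it is neither one nor two by \eqref{eqn:LowDegree}. So the generator is $c$.

The critical values of $\mu$ form a $\Gamma$-invariant set of measure zero, so they are nilpotent. Hence all $\SL_2$-orbits in $Y^\circ$ have dimension three and are closed. Each level set of $c$ contains only one closed orbit, so the non-zero level sets are orbits.

Thus $W_1=W\cap\{c=1\}$ is a single $T$-orbit $T/\Z_d\cong\C^*$. The element $\gamma$ preserves $W_1$ and inverts $T$, so it fixes a point $y_0\in W_1$. The second component of any element fixing $y_0$ is a fourth root of unity. Therefore the stabilizer of $y_0$ is $\Gamma_d$.

Let $t\in T$ have eigenvalue $\theta$ on $e_1+e_2$. Assign to $\zeta*(ty_0)$ the coordinates $\tau=\zeta^2$ and $z=\theta^d$. The ambiguity $\zeta^4=1$ gives exactly the involution $\iota$. The form $\omega|_W$ has weight two and no zeros, so it is a multiple of $z^j\,d\tau\wedge dz/z$ for some $j$. Invariance under $\iota$ gives $j=0$.
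\end{proof}

Let $E_\pm$ be the divisor over $W^\circ$ defined by the monomial valuation with $v(\tau)=v(z\mp1)=1$.

\begin{lemma}\label{lemma:Boundary}
The components of $W\setminus W^\circ$ are $E_+$ and $E_-$.
\end{lemma}
\begin{proof}
Let $\tilde W$ be the normalization of $W$ in $\C(\tau,z)$. It is affine, and $W=\tilde W/\iota$. Let $v$ be the valuation of a component of $\{\tau=0\}\subset\tilde W$, and $r\in\{1,2\}$ its ramification index over $W$. Since $v$ is $\C^*$-invariant, it is monomial: $v(\tau)=q>0$ and $v|_{\C(z)}=p\operatorname{ord}_{z_0}$, with $p\geq0$ and $\gcd(p,q)=1$.

Since $\omega|_W$ has no zeros, $d\tau\wedge dz/z$ vanishes along this component to order $r-1$. This order is $p+q-1$ if $z_0\in\C^*$, and $q-1$ if $z_0\in\{0,\infty\}$. Moreover $r=2$ only if $\iota$ fixes the component pointwise, which requires $p>0$ and $z_0=\pm1$. So there are two possibilities:
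\begin{itemize}
\item[(i)] $r=2$, $p=q=1$ and $z_0=\pm1$, which gives $E_\pm$;
\item[(ii)] $r=1$, $v(\tau)=1$ and $v(z)=\pm p$, where $v$ is monomial in $\tau$ and $z$.
\end{itemize}
Suppose that (ii) occurs, and take $p$ maximal. Both signs occur, by $\iota$-invariance. The Laurent polynomials that are regular along these components are spanned by the $\tau^jz^l$ with $j\geq p|l|$. They are regular along every other component as well. Hence
\[\C[\tilde W]=\C[\tau,\tau^pz,\tau^pz^{-1}].\]
The fixed set of $\iota$ on this surface is finite and non-empty: it consists of the points $\tau=0$, $z=\pm1$ if $p=0$, and of the origin if $p>0$. As $W$ is smooth, this contradicts the purity of the branch locus. So only $E_\pm$ can occur.

At least one of them occurs, because $\{c=0\}$ is a divisor of $Y$ and is not contained in $\mu^{-1}(0)$. Suppose that only one does. Replacing $y_0$ by the other fixed point of $\gamma$ if necessary, we may assume that it is $E_+$. If $d$ were odd, $-1\in\SL_2$ would act on $W$ by $z\mapsto-z$ and exchange $E_+$ with $E_-$. So $d$ is even.

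Consider the connected double cover $\Gamma/\Gamma_{d/2}\to Y^\circ$. Over $W^\circ$ it is induced by $z=z'^2$. Two distinct divisors lie over $E_+$, corresponding to $z'=\pm1$. Thus the cover is unramified in codimension one, and by purity it extends to a connected covering of $Y\setminus o$. This contradicts $\pi_1(M)=0$.
\end{proof}

For each $m\geq1$, Hitchin \cite{Hitchin} constructed an $\SO(3)$-invariant self-dual Einstein orbifold metric on $S^4$ with cone angle $2\pi/m$ along an $\mathbb{RP}^2$. Let $\tilde H_m$ be the universal cover of its Konishi bundle. We use the following facts from \cite{GWZ}, where $\tilde H_{2k-1}=P_k$ and $\tilde H_{2k}=Q_k$.

The space $\tilde H_m$ is a compact $3$-Sasakian $7$-manifold on which $\SU(2)\times\Sp(1)$ acts with cohomogeneity one. For $m\geq3$ its isometry group contains no $3$-torus. In its group diagram the two circles have slopes $(1,1)$ and $(m,m+2)$. The isotropy groups of order greater than two are cyclic, of order $m$ for $\Sp(1)$ and of order $m+2$ for $\SU(2)$.

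\begin{proposition}\label{prop:Hitchin}
We have $d\geq5$, and $M$ is isometric to $\tilde H_{d-2}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lemma:Open} and~\ref{lemma:Boundary}, the integer $d$ determines both $Y^\circ$ and the subring $\C[Y]\subset\C[Y^\circ]$. By (b), it determines $M$.

Let $\Gamma$ act on $S^d\C^2$, with $\C^*$ acting with weight $d-2$. The vector $(e_2+e_1)^d-(e_2-e_1)^d$ is fixed by $\Gamma_d$, so it defines an equivariant map $Y^\circ\to S^d\C^2$. On $W^\circ$ this map is
\[\tau^{-1}\bigl(z(e_2+\tau e_1)^d-z^{-1}(e_2-\tau e_1)^d\bigr).\]
It is regular along $E_\pm$, because $(z-z^{-1})/\tau$ is. So $\C[Y]_{d-2}$ contains $S^d\C^2$. By (a) and \eqref{eqn:LowDegree}, this forces $d\geq5$.

For $m\geq3$ the isometry group of $\tilde H_m$ has rank two. So $\lie k=\su(2)$, the cohomogeneity is one, and the present section applies to $\tilde H_m$. At a minimum of the radial function on the closed orbit $\{c=1\}$, the stabilizer in $\SL_2$ is contained in $\SU(2)$, by the Kempf--Ness theorem. So $\Z_d$ is an isotropy group of $\SU(2)$ on $\tilde H_m$, and $d=m+2$. Every $d\geq5$ is therefore realized by $\tilde H_{d-2}$, and the statement follows from uniqueness.
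\end{proof}

\begin{remark}
Four-dimensional isolated symplectic singularities with an $\SL_2$-action and trivial local fundamental group, also indexed by $d\geq5$, are constructed algebraically in \cite{BBFJLS}. We have not used that construction.
\end{remark}

\section{Classification}
We can now put the two cases together.

\begin{theorem}\label{thm:Classification}
Let $M$ be a compact, simply connected Einstein-Sasaki manifold of dimension at least five, whose isometry group acts with cohomogeneity one. Then $M$ is isometric to one of the following:
\begin{enumerate}
\item $M(F,\lambda)$, for a datum of the first kind;
\item $M(F,\sigma,b)$, for a datum of the second kind satisfying \eqref{eqn:Stable};
\item $\cS_q^{4n+3}$, with $n\geq1$ and $q\geq2$;
\item $\tilde H_m$, with $m\geq3$.
\end{enumerate}
The manifold $M$ is $3$-Sasakian if and only if it appears in \textup{(3)} or \textup{(4)}. Conversely, all the manifolds listed are compact, simply connected and Einstein-Sasaki. Their isometry groups have cohomogeneity at most one, and exactly one in cases \textup{(3)} and \textup{(4)}.
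\end{theorem}
\begin{proof}
The manifold $M$ is not round, so by (d) the holonomy of its cone is special unitary or symplectic. In the first case the identity component of the isometry group preserves the Sasakian structure, and Theorem~\ref{thm:Sasakian} gives (1) or (2). In the second case Propositions~\ref{prop:Reduction} and~\ref{prop:Hitchin} give (3) or (4). The converse was established in Theorem~\ref{thm:Sasakian} and in Sections~\ref{sec:ThreeSasakian} and~\ref{sec:SU2}.
\end{proof}

The series (1) and (2) classify actions. They therefore also contain the homogeneous manifolds on which a subgroup of Sasakian automorphisms has cohomogeneity one. In low dimensions the outcome is as follows.

\begin{theorem}\label{thm:Low}
In dimension five, the manifolds of cohomogeneity one are the $Y^{p,q}$, with $0<q<p$ coprime, and $L(2,2,2,3)$.

In dimension seven, they are:
\begin{itemize}
\item the inhomogeneous members of the toric families $M(\CP^2,\lambda)$ and $M(\CP^1\times\CP^1,\lambda)$;
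\item the join of $L(2,2,2,3)$ with $S^3$;
\item the $\cS^7_q$ with $q\geq2$, and the $\tilde H_m$ with $m\geq3$.
\end{itemize}
\end{theorem}
\begin{proof}
In dimension five $F=\CP^1$ and $\kappa=\alpha$. The data of the first kind are $\lambda=x\alpha$, with $x\in[0,1]$ rational. The values $x=0$ and $x=1$ give the homogeneous manifolds $\SO(4)/\SO(2)$ and $S^5$. For $x=q/p\in(0,1)$ the generators satisfy
\[p\,v_\alpha=(p+q)(1,1)+(p-q)(1,-1).\]
This is the datum of the quotient of $\C^4$ by $\C^*$ with weights $(p,p,-p-q,-p+q)$, which is the cone over $Y^{p,q}$ \cite{MS}.

For the second kind, $b=1/k$ with $k$ a positive integer. If $\sigma=\alpha$, then \eqref{eqn:Stable} reads $\int_{-1}^bt(1+t)\,dt>0$, that is $b>\frac12$. If $\sigma=2\alpha$, then $k$ is odd and \eqref{eqn:Stable} gives $b>\frac14$. The stable data are therefore $(2\alpha,1)$, $(\alpha,1)$ and $(2\alpha,\frac13)$.

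On the hypersurface $z_1^2+z_2^2+z_3^2+z_4^l=0$, the highest weight vectors are the monomials in $z_1+iz_2$ and $z_4$. The equation shows that $(\sigma,b)$ is $(2\alpha,1/l)$ for odd $l$, and $(\alpha,2/l)$ for even $l$. So the three stable data correspond to $l=1,2,3$. The first two links are homogeneous. The third is not, since it is not regular.

In dimension seven, $F$ is $\CP^2$ or $\CP^1\times\CP^1$. For data of the first kind a maximal torus of $G'\times C$ has an open orbit, so the cone is toric. No spherical root is compatible with $\CP^2$.

For $\CP^1\times\CP^1$, with simple roots $\alpha$ and $\alpha'$, the roots $\sigma=\alpha$ and $\sigma=2\alpha$ give the same conditions as in dimension five. The root $\alpha+\alpha'$ requires $k$ odd and $b>\frac13$, and its half requires $b>\frac23$. The four data with $b=1$ are realized by the homogeneous circle bundles over $(\CP^1)^3$, $\CP^2\times\CP^1$, $\CP^3$ and the three-dimensional quadric. The remaining datum is $(2\alpha,\frac13)$. It gives the simply connected circle bundle over the product of $\CP^1$ with the orbifold $L(2,2,2,3)/\mathrm U(1)$. This is the join, and it is again not regular.
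\end{proof}

\end{document}
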